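\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\Uo}{U^{\circ}}
\newcommand{\Um}{U^{\circ}_{(M)}}
\newcommand{\Mo}{\langle M\rangle_{\otimes}}
\newcommand{\so}{\mathsf{s}}
\newcommand{\ta}{\mathsf{t}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[The finite dual by transposition of pairings]{A short proof of the duality theorem for cocommutative Hopf algebroids. Application to differential modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
El Kaoutit and G\'omez-Torrecillas attached to each cocommutative Hopf algebroid $(A,U)$ a commutative one, its finite dual $(A,\Uo)$. They constructed a symmetric monoidal functor from $U$-modules to $\Uo$-comodules, both finitely generated and projective over $A$, and proved that it is an isomorphism when the canonical map $\Uo\to U^*$ is injective. The known proofs first show that the category of modules is rigid, and then reconstruct an antipode from its duals. We give a self-contained proof, over any commutative base, which needs neither rigidity nor a reconstruction theorem. The antipode is the transposition of invariant bilinear forms, and its properties are read off from this description. We also recover, by elementary means, the Hopf algebroid of a differential module over the affine line.
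\end{abstract}

\maketitle

\begin{small}
\tableofcontents
\end{small}

\section*{Introduction}

\subsection*{Motivation, background and earlier work}
The matrix coefficients of the finite-dimensional representations of a Lie algebra form a commutative Hopf algebra with the same representations. In \cite{EG}, El Kaoutit and G\'omez-Torrecillas extended this construction to a cocommutative Hopf algebroid $U$ over a commutative ring $A$, such as the enveloping algebroid of a Lie-Rinehart algebra. Let $\cA_U$ be the category of right $U$-modules which are finitely generated and projective over $A$. Their main result \cite[Theorem 4.2.2]{EG} says that the formal matrix coefficients of these modules form a commutative Hopf algebroid $\Uo$, and it compares $\cA_U$ with the corresponding category of comodules. It is the basis of their approach to differential Galois theory over rings, and it was later used in \cite{AES,ES} for the integration of Lie-Rinehart algebras.

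Most of the work in the proof goes into the antipode. In \cite{EG}, as in the general Tannakian theory of Deligne \cite{Del}, Brugui\`eres \cite{Bru}, Hai \cite{Hai} and Sch\"appi \cite{Schaeppi}, the antipode comes from the rigidity of the category. Here rigidity itself has to be proved, since $U$ is only assumed to have a bijective Galois map.

We take a shorter path. An invariant bilinear form $b$ on $P\times Q$ and two vectors $p\in P$, $q\in Q$ determine a matrix coefficient $c_b(p,q)\in\Uo$, and every matrix coefficient has this form. If $b^{\tau}$ denotes the transposed form, the antipode is given by
\[
S\big(c_b(p,q)\big)=c_{b^\tau}(q,p).
\]
Transposition is an involution and commutes with tensor products, so $S$ is an involutive algebra map. One antipode axiom expresses the invariance of the evaluation map, and the other is its image under $S$. No coevaluation morphism is needed.

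The statement and the structure maps are those of \cite{EG}, and the formulas for the product and coproduct are the usual Tannakian ones. The module structure on a linear dual is a special case of Schauenburg's inner hom \cite[Proposition 3.3]{Schau}. Invariant pairings also replace duals in Nori's rigidity criterion \cite[Appendix C]{HM}, which concerns abelian categories over a field or a Dedekind domain and is proved by means of algebraic monoids. Our contribution is the treatment of the antipode through the displayed identity.

\subsection*{Description of the results}
Section \ref{sec:prel} fixes the definitions and proves the only lemma we need. In Section \ref{sec:dual} we construct the Hopf algebroid $\Uo$ and the functor $\chi$ from modules to comodules. Section \ref{sec:main} completes the proof of the duality theorem (Theorem \ref{thm:main}), deduces the case of Dedekind domains, and compares the argument with the earlier ones. Section \ref{sec:Weyl}, which is not needed for the main theorem, gives a short proof of its application to differential modules \cite[Theorem 5.4.5]{EG}. The proofs use only basic module theory. We follow the numbering of the arXiv text of \cite{EG}.

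\section{Preliminaries: Hopf algebroids and invariant pairings}\label{sec:prel}
We recall the two kinds of Hopf algebroids involved, and we extract the one consequence of the Hopf condition that will be used.

\subsection{Notations and definitions}
Let $A$ be a commutative algebra over a commutative ring $K$. We write $\otimes=\otimes_A$ and $X^*=\Hom_A(X,A)$, and we identify $A^*$ with $A$. For $x\in X$, we denote by $\hat x\in X^{**}$ the evaluation at $x$. A finitely generated and projective (\emph{fgp}) module $P$ has a finite dual basis $\{e_i,e^i\}$, so that $p=\sum_i e_i\,e^i(p)$ for all $p\in P$. Sums are understood in Sweedler's notation.

Let $A\to U$ be a map of $K$-algebras. We regard $U$ as an $A$-module by right multiplication, and write ${}_AU$ when left multiplication is meant. The pair $(A,U)$ is a \emph{cocommutative right bialgebroid} if $U$ is a cocommutative $A$-coalgebra, with coproduct $u\mapsto u_1\otimes u_2$ and counit $\varepsilon_U$, such that the rules
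\[
(x\otimes y)u=xu_1\otimes yu_2,\qquad a\cdot u=\varepsilon_U(au)
\]
extend the $A$-module structures of $X\otimes Y$ and of $A$ to right $U$-module structures, for all right $U$-modules $X,Y$. Tensor products of $U$-linear maps are then $U$-linear. By the coalgebra axioms, so are the associativity, unit and flip isomorphisms of $\otimes$. We call $(A,U)$ a \emph{cocommutative right Hopf algebroid} if, moreover, the Galois map
\[
\beta:U\otimes{}_AU\longrightarrow U\otimes U,\qquad \big(v\otimes u\longmapsto vu_1\otimes u_2\big)
\]
is bijective. The right $U$-modules which are fgp over $A$ form a symmetric monoidal category $\cA_U$. We let $T_A\subseteq A$ be the subalgebra of those elements whose multiplication map $A\to A$ is $U$-linear.

A \emph{commutative bialgebroid} $(A,H)$ over a subalgebra $T\subseteq A$ consists of maps of commutative $T$-algebras $\so,\ta:A\to H$, $\Delta:H\to H\otimes H$ and $\varepsilon:H\to A$, such that $(H,\Delta,\varepsilon)$ is an $A$-coring. Here $A$ acts on $H$ through $\so$ on the left and through $\ta$ on the right. It is a \emph{commutative Hopf algebroid} if there is a $T$-algebra map $S:H\to H$ with
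\begin{equation}\label{Eq:axioms}
S^2=\id,\qquad S\so=\ta,\qquad S(h_1)h_2=\ta\varepsilon(h),\qquad h_1S(h_2)=\so\varepsilon(h).
\end{equation}
A \emph{right comodule} is an $A$-module $N$ with a coassociative, counital and right $A$-linear map $N\to N\otimes H$, $n\mapsto n_0\otimes n_1$. The comodules which are fgp over $A$ form a symmetric monoidal category $\cA^H$. The coaction of $N\otimes N'$ is $n\otimes n'\mapsto n_0\otimes n'_0\otimes n_1n'_1$, that of the unit $A$ is $a\mapsto 1\otimes\ta(a)$, and the constraints are those of $A$-modules.

From now on, $(A,U)$ is a cocommutative right Hopf algebroid.

\subsection{Invariant pairings}
A \emph{pairing} of right $U$-modules is a $U$-linear map $b:X\otimes Y\to A$, written $b(x,y)$. It may be degenerate. If $b$ and $b'$ are pairings, then so are the transpose and the product
\[
b^\tau(y,x)=b(x,y),\qquad (bb')(x\otimes x',y\otimes y')=b(x,y)\,b'(x',y'),
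\]
because the flip is $U$-linear.

\begin{lemma}\label{lem:pairing}
Let $X$ be a right $U$-module. The $A$-module structure of $X^*$ extends to a right $U$-module structure such that:
\begin{enumerate}[(i)]
\item the evaluation $\ev:X\otimes X^*\to A$ is a pairing;
\item for every pairing $b:X\otimes Y\to A$, the map $Y\to X^*$, $y\mapsto b(-,y)$, is $U$-linear.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\beta$ is left $U$-linear in the first factor. Applying $X\otimes_U-$ to it, we find that
\[
X\otimes{}_AU\longrightarrow X\otimes U,\qquad\big(x\otimes u\longmapsto xu_1\otimes u_2=(x\otimes1)u\big)
\]
is bijective. Thus $X\otimes U$ is the $U$-module induced from the $A$-module $X$. In other words, there is a bijection $\varphi\mapsto\tilde\varphi$ from $X^*$ to $\Hom_U(X\otimes U,A)$, determined by $\tilde\varphi(x\otimes1)=\varphi(x)$. The latter is a right $U$-module under $(gu)(x\otimes v)=g(x\otimes uv)$. Hence $X^*$ is a right $U$-module under
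\[
(\varphi u)(x)=\tilde\varphi(x\otimes u).
\]
This extends the action of $A$, since $x\otimes a=xa\otimes 1$. Part (i) is the equality
\[
(\varphi u_2)(xu_1)=\tilde\varphi(xu_1\otimes u_2)=\tilde\varphi\big((x\otimes 1)u\big)=\varphi(x)\cdot u.
\]
For (ii), let $\varphi=b(-,y)$. The map $x\otimes u\mapsto b(x,yu)$ is $U$-linear and sends $x\otimes1$ to $\varphi(x)$, so it is $\tilde\varphi$. Therefore $\varphi u=b(-,yu)$.
\end{proof}

\section{The finite dual, its coactions and its antipode}\label{sec:dual}
The first two subsections verify the standard bialgebroid structure on matrix coefficients. The third one contains the new argument.

\subsection{The algebra $\Uo$}
The \emph{finite dual} $\Uo$ of \cite[\S3.1]{EG} is the $K$-module generated by $K$-bilinear symbols $[\varphi,p]$, for $P\in\cA_U$, $\varphi\in P^*$ and $p\in P$, subject to the relations
\begin{equation}\label{Eq:rel}
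[\psi f,p]=[\psi,f(p)]\qquad\text{for all }f:P\to Q\text{ in }\cA_U,\ \psi\in Q^*,\ p\in P.
\end{equation}
(The category $\cA_U$ is essentially small, so there is no set-theoretic difficulty.) Define
\begin{equation}\label{Eq:prod}
[\varphi,p]\,[\psi,q]=[\varphi\otimes\psi,\,p\otimes q],\qquad \so(a)=[a,1],\qquad \ta(a)=[1,a],
\end{equation}
where the last two symbols belong to the module $A$. The product respects \eqref{Eq:rel}, because $f\otimes\id$ and $\id\otimes f$ are $U$-linear whenever $f$ is. Relation \eqref{Eq:rel} for the associativity and flip isomorphisms shows that it is associative and commutative. For the unit isomorphisms, it gives
\begin{equation}\label{Eq:bimod}
\so(a)\,[\varphi,p]\,\ta(a')=[a\varphi,\,pa'].
\end{equation}
So $[1,1]$ is a unit, and $\so,\ta$ are algebra maps. They agree on $T_A$, by \eqref{Eq:rel} for the endomorphisms of $A$. Thus $\Uo$ is a commutative $T_A$-algebra.

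\subsection{The comultiplication and the functor $\chi$}
For $P\in\cA_U$, the canonical map $P\otimes\Uo\to\Hom_A(P^*,\Uo)$ is bijective. Hence each $p\in P$ determines a unique element $\varrho_P(p)=p_0\otimes p_1$ of $P\otimes\Uo$ such that
\begin{equation}\label{Eq:rho}
(\varphi\otimes\id)\,\varrho_P(p)=[\varphi,p]\qquad\text{for all }\varphi\in P^*.
\end{equation}
In any dual basis, $\varrho_P(p)=\sum_ie_i\otimes[e^i,p]$.

\begin{proposition}\label{prop:bialg}
The pair $(A,\Uo)$ is a commutative bialgebroid over $T_A$, with
\[
\Delta[\varphi,p]=[\varphi,p_0]\otimes p_1=\sum_i[\varphi,e_i]\otimes[e^i,p],\qquad \varepsilon[\varphi,p]=\varphi(p).
\]
The rules $\chi(P)=(P,\varrho_P)$ and $\chi(f)=f$ define a strict monoidal functor $\chi:\cA_U\to\cA^{\Uo}$ which preserves the symmetry.
\end{proposition}

\begin{proof}
By \eqref{Eq:rel} and \eqref{Eq:rho}, we have $\varrho_Qf=(f\otimes\id)\varrho_P$ for every $f:P\to Q$ in $\cA_U$. So $\Delta$ is well defined, and clearly so is $\varepsilon$. By \eqref{Eq:bimod}, both are bimodule maps and $\varrho_P$ is right $A$-linear. Both iterated coproducts of $[\varphi,p]$ equal $\sum_{i,j}[\varphi,e_i]\otimes[e^i,e_j]\otimes[e^j,p]$, and the counit laws are the identities $\varphi=\sum_i\varphi(e_i)e^i$ and $p=\sum_ie_ie^i(p)$. The same formulas, with $e_i$ in place of $[\varphi,e_i]$, show that $\varrho_P$ is a coaction. Hence $\Uo$ is a coring and $\chi$ is a functor.

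The tensor product of two dual bases is a dual basis. Therefore
\[
\varrho_{P\otimes Q}(p\otimes q)=p_0\otimes q_0\otimes p_1q_1,\qquad \varrho_A(a)=1\otimes\ta(a).
\]
These equalities say that $\chi(P\otimes Q)=\chi(P)\otimes\chi(Q)$ and $\chi(A)=A$. The constraints of both categories are those of $A$-modules, so $\chi$ preserves them. The same equalities give $\Delta(1)=1\otimes1$ and
\[
\Delta\big([\varphi,p][\psi,q]\big)=[\varphi,p_0][\psi,q_0]\otimes p_1q_1=\Delta[\varphi,p]\,\Delta[\psi,q].
\]
Finally, $\varepsilon$ is an algebra map by \eqref{Eq:prod}.
\end{proof}

\subsection{The antipode as a transposition}
If $P\in\cA_U$, then $P^*\in\cA_U$ by Lemma \ref{lem:pairing}. For a pairing $b:P\otimes Q\to A$ of objects of $\cA_U$, put
\[
c_b(p,q)=[\,b(-,q),\,p\,]\in\Uo.
\]
Every symbol has this form, and products of symbols correspond to products of pairings:
\begin{equation}\label{Eq:c}
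[\varphi,p]=c_{\ev}(p,\varphi),\qquad c_b(p,q)\,c_{b'}(p',q')=c_{bb'}(p\otimes p',\,q\otimes q').
\end{equation}

\begin{proposition}\label{prop:S}
The formula $S[\varphi,p]=[\hat p,\varphi]$ defines an antipode for $(A,\Uo)$, and
\begin{equation}\label{Eq:transp}
S\big(c_b(p,q)\big)=c_{b^\tau}(q,p)\qquad\text{for every pairing $b$ in }\cA_U.
\end{equation}
\end{proposition}

\begin{proof}
Relation \eqref{Eq:rel} for the morphism $Q\to P^*$ of Lemma \ref{lem:pairing}(ii) reads
\begin{equation}\label{Eq:key}
[\,\hat p,\,b(-,q)\,]=[\,b(p,-),\,q\,].
\end{equation}
Given $f:P\to Q$ in $\cA_U$, apply this to the pairing $\ev\circ(f\otimes\id):P\otimes Q^*\to A$. We get $[\hat p,\psi f]=[\widehat{f(p)},\psi]$, so $S$ is well defined. Now \eqref{Eq:key} is exactly \eqref{Eq:transp}.

Since $b^{\tau\tau}=b$ and $(bb')^\tau=b^\tau (b')^{\tau}$, equations \eqref{Eq:c} and \eqref{Eq:transp} show that $S^2=\id$ and that $S$ is multiplicative. Taking for $b$ the multiplication of $A$ gives $S[a,a']=[a',a]$. So $S\so=\ta$, and $S$ is a $T_A$-algebra map.

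The linear form $\sum_ie^i\otimes\hat e_i$ on $P\otimes P^*$ is $\ev$, which is a morphism of $\cA_U$ by Lemma \ref{lem:pairing}(i). Hence, for $h=[\varphi,p]$,
\[
S(h_1)h_2=\sum_i[e^i,p]\,[\hat e_i,\varphi]=[\ev,\,p\otimes\varphi]\overset{\eqref{Eq:rel}}{=}[1,\varphi(p)]=\ta\varepsilon(h).
\]
Applying the involutive algebra map $S$ gives $h_1S(h_2)=\so\varepsilon(h)$. This proves \eqref{Eq:axioms}.
\end{proof}

\begin{remark}
These structure maps agree with those of \cite{EG}. The product is written there with the factors reversed, which makes no difference by commutativity. If $u_-\otimes u_+=\beta^{-1}(1\otimes u)$ denotes the translation map, then $p\otimes u=(pu_-\otimes1)u_+$. So our action on $P^*$ is $(\varphi u)(p)=\varphi(pu_-)\cdot u_+$, which is the one used there.
\end{remark}

\section{The duality theorem}\label{sec:main}
It remains to invert $\chi$. The argument is that of \cite[Proposition 3.3.2]{EG}, written without convolution rings.

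\subsection{The map $\zeta$ and the inverse of $\chi$}
The canonical map is
\[
\zeta:\Uo\longrightarrow U^*,\qquad \zeta[\varphi,p](u)=\varphi(pu).
\]
We write $\langle h,u\rangle=\zeta(h)(u)$.

\begin{theorem}[{\cite[Theorem 4.2.2]{EG}}]\label{thm:main}
For every commutative algebra $A$ and every cocommutative right Hopf algebroid $(A,U)$, the following hold.
\begin{enumerate}
\item The finite dual $(A,\Uo)$ is a commutative Hopf algebroid over $T_A$.
\item $\chi:\cA_U\to\cA^{\Uo}$ is a strict symmetric monoidal functor.
\item When $\zeta$ is injective, $\chi$ is an isomorphism of symmetric monoidal categories.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) are Propositions \ref{prop:bialg} and \ref{prop:S}. For (3), note that
\[
\langle \so(a)h,u\rangle=a\langle h,u\rangle,\qquad \langle h,a\rangle=\varepsilon(h)a,\qquad \big\langle h_1\ta(\langle h_2,u\rangle),v\big\rangle=\langle h,uv\rangle
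\]
for $a\in A$ and $u,v\in U$. The first two identities are clear. The third holds because $h_1\ta(\langle h_2,u\rangle)=\sum_i[\varphi,e_ie^i(pu)]=[\varphi,pu]$ when $h=[\varphi,p]$.

Given a comodule $(N,\varrho)$, put $nu=n_0\langle n_1,u\rangle$. By the first identity this is well defined, and by the second it extends the action of $A$. By the third,
\[
(nu)v=n_0\big\langle n_1\ta(\langle n_2,u\rangle),v\big\rangle=n(uv).
\]
Colinear maps commute with this action, so we have a functor $L:\cA^{\Uo}\to\cA_U$. It satisfies $L\chi=\id$, since $\sum_ie_ie^i(pu)=pu$.

Now let $(N,\varrho)\in\cA^{\Uo}$, $n\in N$ and $\varphi\in N^*$. The element $(\varphi\otimes\id)\varrho(n)$ and the symbol $[\varphi,n]$ of the module $LN$ have the same image under $\zeta$, namely $u\mapsto\varphi(nu)$. If $\zeta$ is injective they are equal, and so $\varrho=\varrho_{LN}$ by \eqref{Eq:rho}. Thus $\chi L=\id$, and (3) follows from (2).
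\end{proof}

\begin{corollary}[{\cite[Corollary 4.2.3]{EG}}]\label{cor:Dedekind}
If $A$ is a Dedekind domain, then $\zeta$ is injective. Hence $\chi$ is an isomorphism of symmetric monoidal categories.
\end{corollary}

\begin{proof}
Relation \eqref{Eq:rel} for the two inclusions into $P\oplus Q$ gives $[\varphi,p]+[\psi,q]=[(\varphi,\psi),(p,q)]$. So every element of $\Uo$ is a single symbol. If $\zeta[\varphi,p]=0$, then $\varphi$ vanishes on the submodule $pU\subseteq P$, which is fgp over the Dedekind domain $A$. Therefore $[\varphi,p]=[\varphi|_{pU},p]=0$.
\end{proof}

\subsection{Comparison with the earlier proofs}
The proof of part (1) in \cite{EG} has two stages. The first shows that $\cA_U$ is rigid \cite[Lemma 1.2.2, Proposition 4.2.1]{EG}. It uses identities for the translation map \cite[Proposition 3.7]{Schau} to prove that $P^*\otimes P\to\Hom_A(P,P)$, and hence the coevaluation, is $U$-linear. The second stage is the reconstruction result \cite[Proposition 2.2.1]{EG}. It starts from the coring of \cite{EG04} and builds a monoidal structure on its modules. It then obtains the antipode from natural isomorphisms relating duals to the fibre functor, to tensor products and to double duals, together with their compatibility diagrams.

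The shortest alternative known to us is the argument of \cite[\S6]{Del}. There one shows that $\Uo$ represents the functor of tensor morphisms between two base extensions of the fibre functor, and that such morphisms are invertible on a rigid category. The groupoid structure is then transferred by Yoneda's lemma. This replaces the second stage, but it still needs the first.

Here the first stage is reduced to its opening step, the definition of the action on $P^*$. We put no action on $\Hom_A(P,P)$, and we use neither the translation map nor the invariance of the coevaluation. The compatibility diagrams, or the representability and invertibility statements, are replaced by the single identity \eqref{Eq:key}, which is one of the defining relations of $\Uo$. The remaining steps, Proposition \ref{prop:bialg} and part (3), are the known arguments in direct form.

\section{Application: the first Weyl algebra and differential modules}\label{sec:Weyl}
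The same calculus of symbols describes the coordinate ring of the differential Galois groupoid of \cite[\S5.4]{EG}, with no appeal to Deligne's recognition theorem.

\subsection{The Hopf algebroid of a differential module}
Let $A=\mathbb{C}[X]$, and let $U$ be the first Weyl algebra, generated over $A$ by a primitive element $Y$ with $aY=Ya+a'$, where $a'=da/dX$. It is a cocommutative right Hopf algebroid \cite[\S5.1]{EG}, and $\cA_U$ is the category of differential modules.

A $U$-module which is finitely generated over $A$ is free over $A$. Indeed, $xa=0$ implies $(xY)a^2=0$, so the torsion submodule is a $U$-module of finite dimension over $\mathbb{C}$. Taking traces in $XY-YX=1$ shows that it is zero. In particular, $\cA_U$ is closed under subquotients, and its short exact sequences split over $A$.

Fix $M\in\cA_U$ with basis $e_1,\dots,e_m$, and put $u_{ij}=[e^i,e_j]$. By \eqref{Eq:axioms}, the matrix $(u_{ij})$ has inverse $(S(u_{ij}))$. Let $\Um$ be the subalgebra of $\Uo$ generated by $\so(A)$, $\ta(A)$, the $u_{ij}$ and $\det(u_{ij})^{-1}$. By Cramer's rule, it is also the subalgebra generated by $\so(A)$, $\ta(A)$, the $u_{ij}$ and the $S(u_{ij})$.

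Let $\Mo$ be the full subcategory of modules isomorphic to subquotients of finite direct sums of the $M^{\otimes k}\otimes(M^*)^{\otimes l}$. It is closed under direct sums, subquotients and tensor products. It is also closed under duals, because Lemma \ref{lem:pairing} makes duals of morphisms $U$-linear, as well as the canonical bijections $P\to P^{**}$ and $P^*\otimes Q^*\to(P\otimes Q)^*$. So Section \ref{sec:dual} applies with $\Mo$ in place of $\cA_U$. It gives a commutative Hopf algebroid $H_M$ and a morphism $H_M\to\Uo$ which sends each symbol to itself.

\begin{theorem}[{\cite[Theorem 5.4.5]{EG}}]
The morphism $H_M\to\Uo$ is injective, with image $\Um$. The functor $\chi$ induces a symmetric monoidal $\mathbb{C}$-linear equivalence from $\Mo$ to the category of $\Um$-comodules which are finitely generated over $A$.
\end{theorem}

\begin{proof}
The proof of Corollary \ref{cor:Dedekind} uses only direct sums and submodules. So it shows that each element of $H_M$ is a single symbol, and that the composite $H_M\to\Uo\to U^*$ is injective.

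Vectors lift along quotient maps, and linear forms extend along inclusions, since these split over $A$. By \eqref{Eq:rel}, a symbol of a subquotient of $P$ is therefore a symbol of $P$. Hence the image of $H_M$ is the algebra generated by the symbols of $A$, $M$ and $M^*$. Since $[\hat e_j,e^i]=S(u_{ij})$, this algebra is $\Um$.

Let $(N,\varrho)$ be an $H_M$-comodule which is finitely generated over $A$. As in the proof of Theorem \ref{thm:main}, the rule $nu=n_0\langle n_1,u\rangle$ makes it a $U$-module. So it is free over $A$, with coordinate forms $\xi_1,\dots,\xi_r$, say. Fix $n\in N$ and write $(\xi_i\otimes\id)\varrho(n)=[\varphi_i,p_i]$, where $p_i\in P_i$ and $P_i\in\Mo$. Then $\xi_i(nu)=\varphi_i(p_iu)$ for all $u\in U$. Thus, for $p=(p_i)\in\bigoplus_iP_i$, the equality $pu=0$ implies $nu=0$. So $nU$ is a quotient of $pU$, and it belongs to $\Mo$. Since $N$ is a finite sum of such submodules, $N\in\Mo$. The proof of Theorem \ref{thm:main}(3) now applies to $\Mo$ and $H_M$, and shows that $L$ is inverse to $\chi$.
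\end{proof}

\end{document}
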